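\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}

\newcommand{\roe}{C_u^*(X)}
\newcommand{\linf}{\ell^\infty(X)}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ol}{\overline}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Dixmier's problem for uniform Roe algebras]{Large cubes in metric spaces, and Dixmier's problem for the prime ideals of uniform Roe algebras}
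\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dixmier asked whether every prime ideal of a C*-algebra is primitive. We settle this problem for the uniform Roe algebra of every metric space of bounded geometry. The answer is positive exactly when the algebra is of type~I, and this happens exactly when the finite cubes $(\mathbb Z/2)^n$, with their natural ultrametrics, do not embed coarsely into the space in a uniform way. In all other cases there are at least $2^{\mathfrak c}$ prime ideals that are not primitive. This includes every infinite countable group and every space of positive asymptotic dimension, and in particular the algebra of band-dominated operators on $\ell^2(\mathbb Z)$.

We show that the same geometric condition decides whether every primitive ideal comes from an orbit in the Stone--\v{C}ech compactification, and whether irreducible representations are determined by their kernels. No additional set-theoretic axioms are used.
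\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The kernel of an irreducible representation of a C*-algebra is called a \emph{primitive} ideal. Primitive ideals are prime, and Dixmier~\cite{Dix60} proved in 1960 that the converse holds in separable C*-algebras. The converse also holds in C*-algebras of type~I, separable or not, by an argument that goes back to Kaplansky~\cite{Kap51}. Whether it holds in general became known as \emph{Dixmier's problem}. It remained open until Weaver~\cite{Wea03} constructed a prime C*-algebra that is not primitive. Simpler examples were later found by Crabb~\cite{Cra06} and Katsura~\cite{Kat06}, and Abrams and Tomforde~\cite{AT14} determined which C*-algebras of uncountable graphs are of this kind.

These results leave the problem open for the non-separable C*-algebras that arise elsewhere in analysis. Prominent among them is the \emph{uniform Roe algebra} $\roe$ of a metric space $X$ of bounded geometry, which is the norm closure of the operators of finite propagation on $\ell^2(X)$. It is a basic object of coarse index theory~\cite{Roe03}, and for $X=\mathbb Z^d$ it is the algebra of band-dominated operators of classical Fredholm theory~\cite{RRS04}. It is non-separable as soon as $X$ is infinite. On the other hand, it is generated by a commutative subalgebra and countably many unitaries, so one might hope that its representation theory resembles that of a separable crossed product.

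The ideals of $\roe$ have been studied by Chen and Wang~\cite{CW04} and by Wang and Zhang~\cite{WZ23}, among others. The main tool is the action of the partial translations of $X$ on the Stone--\v{C}ech compactification $\beta X$, or equivalently the coarse groupoid of~\cite{STY02}. The orbit of a point $\omega\in\beta X$ carries an irreducible representation $\pi_\omega$, which for points at infinity assigns to an operator its \emph{limit operator} at $\omega$ (see~\cite{SW17}). The work closest to ours is the recent study of these dynamical systems by Braga, Buss and Exel~\cite{BBE26}. Altogether there are three classes of ideals,
\begin{equation}\label{eq:three}
\{\ker\pi_\omega \mid \omega\in\beta X\}\subset\{\text{primitive ideals}\}\subset\{\text{prime ideals}\}.
\end{equation}
For free actions of countable amenable groups on compact \emph{metrizable} spaces the corresponding three classes coincide. The first equality is then an instance of the Effros--Hahn description of primitive ideals~\cite{EH67}, and the second is Dixmier's theorem. To the best of our knowledge, Dixmier's problem for uniform Roe algebras was open even for $X=\mathbb Z$.

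In this paper we determine, for every $X$, whether the inclusions in~\eqref{eq:three} are equalities. We say that $X$ \emph{contains large cubes} if there are constants $r_1,r_2,\ldots$ and injective maps $(\mathbb Z/2)^n\to X$, one for each $n$, which send every edge in the $i$-th direction to a pair of points at distance at most $r_i$. This condition turns out to be a coarse invariant (see Proposition~\ref{prop:coarse}), and it is the only obstruction.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{introthm:main}
Let $X$ be a metric space of bounded geometry. The following statements are equivalent:
\begin{enumerate}
\item $X$ does not contain large cubes.
\item $\roe$ is of type~I.
\item Every prime ideal of $\roe$ is primitive.
\item Every prime ideal of $\roe$ is the kernel of a factor representation.
\item Every primitive ideal of $\roe$ is $\ker\pi_\omega$ for some $\omega\in\beta X$.
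\item Irreducible representations of $\roe$ with the same kernel are unitarily equivalent.
\end{enumerate}
\end{introtheorem}

Thus a uniform Roe algebra satisfies the conclusion of Dixmier's theorem only when Kaplansky's argument forces it to. The equivalence of (2) and (6) is the analogue of a theorem of Glimm~\cite{Gli61b} about separable C*-algebras.

Most spaces of geometric interest contain large cubes, and then the failure of (3) is widespread. The following theorem also covers inverse semigroups, equipped with the metrics of Chung, Mart\'inez and Szak\'acs~\cite{CMS25}.

\begin{introtheorem}[see Corollary~\ref{cor:examples}]\label{introthm:examples}
Let $X$ be an infinite countable group, or a metric space of bounded geometry and positive asymptotic dimension, or a quasi-countable inverse semigroup that is not locally finite. Then $\roe$ has at least $2^{\cont}$ prime ideals that are not primitive.
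\end{introtheorem}

If $X$ is countable then $\roe$ has cardinality $\cont$, so this number is as large as possible.

The proof that (1) implies the other statements of Theorem~\ref{introthm:main} follows classical lines, and uses Glimm's dyadic construction~\cite{Gli61a}. The main contribution is the converse, which rests on the following universality property.

\begin{introtheorem}[see Theorem~\ref{thm:universal}]\label{introthm:universal}
Suppose that $X$ contains large cubes. Then every non-empty compact Hausdorff space of weight at most $\cont$ is a continuous image of a closed, invariant and topologically transitive subset of $\beta X$.
\end{introtheorem}

A topologically transitive set gives a prime ideal, whereas the set attached to a primitive ideal satisfies the countable chain condition. It is therefore enough to apply Theorem~\ref{introthm:universal} to a space with uncountably many isolated points. Countability obstructions to primitivity of a similar kind appear in~\cite{AT14,Kat06}. The additional point here is that the algebra is given in advance, and the obstruction has to be found among its quotients.

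The paper is arranged as follows. Section~\ref{sec:pre} fixes notation and relates ideals to invariant subsets of $\beta X$. Section~\ref{sec:cubes} studies spaces containing large cubes. Section~\ref{sec:typeI} describes the prime ideals and the irreducible representations when there are no large cubes. Section~\ref{sec:prime} proves Theorem~\ref{introthm:universal}, and deduces Theorems~\ref{introthm:main} and~\ref{introthm:examples}.

\medskip
\noindent\textbf{Conventions:} ideals are closed and two-sided. Metric spaces are non-empty, may be uncountable, and their metrics may take the value $\infty$. Countable groups carry a finite-valued, proper, right invariant metric. We write $\cont=2^{\aleph_0}$.

\section{Preliminaries}\label{sec:pre}

The material in this section is standard. Since the algebras involved are not separable, and we do not assume property~A, we include short proofs of the facts about uniform Roe algebras that we need.

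\subsection{Prime ideals, primitive ideals and type I}\label{subsec:pre-cstar}

We refer to~\cite{Mur90,Ped79} for the general theory of C*-algebras.

\begin{definition}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item A proper ideal $I$ is \emph{prime} if for all ideals $J_1,J_2$ with $J_1J_2\subset I$ we have $J_1\subset I$ or $J_2\subset I$.
\item An ideal is \emph{primitive} if it is the kernel of a non-zero irreducible representation.
\item $A$ is of \emph{type~I} if every non-zero quotient of $A$ has a non-zero commutative hereditary C*-subalgebra.
\end{enumerate}
\end{definition}

We will use two classical results, neither of which needs separability. First, irreducible representations of a type~I C*-algebra with the same kernel are unitarily equivalent~\cite[Theorem~6.1.5]{Ped79}. Second, every non-zero irreducible representation of a C*-subalgebra $B\subset A$ is equivalent to a subrepresentation of $\pi|_B$ for some irreducible representation $\pi$ of $A$~\cite[Theorem~5.5.1]{Mur90}.

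We also note that the kernel of a factor representation $\pi$ is the kernel of a cyclic representation. Indeed, if $e\in\pi(A)'$ is the projection onto a non-zero cyclic subspace, then $x\mapsto xe$ is injective on the factor $\pi(A)''$.

\subsection{Bounded geometry and uniform Roe algebras}\label{subsec:pre-roe}

A metric space $(X,d)$ has \emph{bounded geometry} if for every $r<\infty$ the balls of radius $r$ have uniformly bounded finite cardinality. From now on $X$ denotes such a space. An operator $a$ on $\ell^2(X)$ has \emph{finite propagation} if there is $r<\infty$ such that $\langle a\delta_x,\delta_y\rangle=0$ whenever $d(x,y)>r$. The norm closure of these operators is the \emph{uniform Roe algebra} $\roe$.

We regard $\linf=C(\beta X)$ as the diagonal subalgebra of $\roe$, and we write
$$\ex\colon\roe\to\linf,\qquad \ex(a)(x)=\langle a\delta_x,\delta_x\rangle,$$
for the conditional expectation onto it. Points of $\beta X$ are ultrafilters on $X$. For $A\subset X$ we let $p_A\in\linf$ be its indicator function, and $\ol A=\{\omega\in\beta X\mid A\in\omega\}$ its closure.

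A permutation $\gamma$ of $X$ is \emph{bounded} if $|\gamma|:=\sup_x d(x,\gamma x)$ is finite. It then defines a unitary $v_\gamma\in\roe$ by $v_\gamma\delta_x=\delta_{\gamma x}$, it extends to a homeomorphism of $\beta X$, and
\begin{equation}\label{eq:equivariance}
\ex(v_\gamma^*av_\gamma)=\ex(a)\circ\gamma\qquad\text{for all } a\in\roe.
\end{equation}
Countably many bounded permutations suffice to describe $\roe$. We obtain them from matchings, as in~\cite[Subsection~3.4]{CMS25}.

\begin{lemma}\label{lemma:group}
There is a countable group $\Gamma$ of bounded permutations of $X$ such that the operators $fv_\gamma$, with $f\in\linf$ and $\gamma\in\Gamma$, span a dense subspace of $\roe$.
\end{lemma}
\begin{proof}
For $r\in\mathbb N$, join distinct points of $X$ by an edge if their distance is at most $r$. This graph has bounded degree, so a greedy colouring along a well-ordering partitions its edges into finitely many matchings. Exchanging the endpoints of the edges of a matching defines a bounded involution. Let $\Gamma_r$ consist of these involutions and the identity. Every pair $(x,y)$ with $d(x,y)\le r$ satisfies $y=\gamma x$ for some $\gamma\in\Gamma_r$. Choosing one such $\gamma$ for each pair, we can write any operator whose matrix is supported on these pairs as $\sum_{\gamma\in\Gamma_r}f_\gamma v_\gamma$ with $f_\gamma\in\linf$. Let $\Gamma$ be generated by all the sets $\Gamma_r$.
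\end{proof}

We fix such a group $\Gamma$, and the words \emph{orbit} and \emph{invariant} refer to its action on $\beta X$. Any larger countable group of bounded permutations serves equally well.

\begin{lemma}\label{lemma:three}
Let $\gamma$ be a permutation of $X$ and let $\omega\in\beta X$. If $\Fix(\gamma)\in\omega$ then $\gamma\omega=\omega$. Otherwise there is $A\in\omega$ with $A\cap\gamma A=\emptyset$, and so $\gamma\omega\neq\omega$.
\end{lemma}
\begin{proof}
The first statement is clear. The graph on $X\setminus\Fix(\gamma)$ with edges $\{x,\gamma x\}$ has degree at most two, so it has a proper $3$-colouring. If $\Fix(\gamma)\notin\omega$, then one of the colour classes belongs to $\omega$.
\end{proof}

\subsection{Ideals and invariant subsets}\label{subsec:pre-ideals}

For $\omega\in\beta X$, let $\varphi_\omega$ be the state $a\mapsto\ex(a)(\omega)$ on $\roe$, and let $\pi_\omega$ be its GNS representation. For a closed invariant set $Y\subset\beta X$, put
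$$I_Y:=\{a\in\roe\mid \ex(a^*a)\text{ vanishes on }Y\}.$$
This is a closed left ideal, as $\ex(a^*b^*ba)\le\|b\|^2\ex(a^*a)$. By~\eqref{eq:equivariance} it is stable under right multiplication by every $fv_\gamma$, so it is an ideal. In the opposite direction, an ideal $I$ determines the closed invariant set
$$\hull(I):=\{\omega\in\beta X\mid f(\omega)=0\text{ for all }f\in I\cap\linf\}.$$
A function $f\in\linf$ lies in $I$ if and only if it vanishes on $\hull(I)$. In particular, proper ideals have non-empty hull. Clearly $\hull(I_Y)=Y$.

\begin{lemma}\label{lemma:orbit-reps}
For every $\omega\in\beta X$ the representation $\pi_\omega$ is irreducible, and its kernel is $I_Y$, where $Y$ is the closure of the orbit $\Gamma\omega$. If $\pi_\omega$ and $\pi_\eta$ are unitarily equivalent, then $\Gamma\omega=\Gamma\eta$.
\end{lemma}
\begin{proof}
Let $\xi$ be the GNS vector and put $\xi_\gamma=\pi_\omega(v_\gamma)\xi$. As $\varphi_\omega$ is multiplicative on $\linf$, we have $\pi_\omega(f)\xi=f(\omega)\xi$, and hence $\pi_\omega(f)\xi_\gamma=f(\gamma\omega)\xi_\gamma$ for $f\in\linf$. Since $\ex(v_\gamma)=p_{\Fix(\gamma)}$, Lemma~\ref{lemma:three} shows that $\langle\xi_\gamma,\xi_{\gamma'}\rangle$ equals $1$ if $\gamma\omega=\gamma'\omega$, and $0$ otherwise. By Lemma~\ref{lemma:group}, these vectors therefore form an orthonormal basis indexed by $\Gamma\omega$.

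The basis vectors are joint eigenvectors of $\linf$ for distinct characters, so the orbit can be recovered from $\pi_\omega$, and any operator commuting with the image of $\pi_\omega$ is diagonal. It is then scalar, because $\Gamma$ permutes the basis transitively. Finally, $\|\pi_\omega(a)\xi_\gamma\|^2=\ex(a^*a)(\gamma\omega)$, which identifies the kernel.
\end{proof}

\begin{lemma}\label{lemma:unique-extension}
The state $\varphi_\omega$ is the only state on $\roe$ that restricts to evaluation at $\omega$ on $\linf$. Consequently, $I\subset I_{\hull(I)}$ for every ideal $I$.
\end{lemma}
\begin{proof}
Let $\psi$ be such a state. By the Cauchy--Schwarz inequality, $\psi(fa)=f(\omega)\psi(a)=\psi(af)$ for $f\in\linf$ and $a\in\roe$. If $\Fix(\gamma)\in\omega$, then $\psi(v_\gamma)=\psi(v_\gamma p_{\Fix(\gamma)})=1$. Otherwise $\psi(v_\gamma)=\psi(p_Av_\gamma p_A)=0$, where $A$ is given by Lemma~\ref{lemma:three}. Thus $\psi$ agrees with $\varphi_\omega$ on every $fv_\gamma$, and so $\psi=\varphi_\omega$.

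If $\omega\in\hull(I)$, then evaluation at $\omega$ is a state on the image of $\linf$ in $\roe/I$, and it extends to a state on this quotient. By the first part, $\varphi_\omega$ vanishes on $I$. Hence $\ex(a^*a)(\omega)=0$ for all $a\in I$.
\end{proof}

\begin{definition}
A non-empty closed invariant set is \emph{topologically transitive} if it is not the union of two proper closed invariant subsets.
\end{definition}

Equivalently, any two non-empty relatively open subsets have translates that meet. We use the same terminology for other group actions. The next proposition links each of the three classes in~\eqref{eq:three} to a property of the hull.

\begin{proposition}\label{prop:hulls}
The following assertions hold:
\begin{enumerate}
\item\label{prop:hulls:prime} If $Y\subset\beta X$ is topologically transitive, then $I_Y$ is prime.
\item\label{prop:hulls:ccc} If $\pi$ is a cyclic representation of $\roe$, then every family of pairwise disjoint non-empty open subsets of $\hull(\ker\pi)$ is countable.
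\item\label{prop:hulls:sep} For every $\omega\in\beta X$, the space $\hull(\ker\pi_\omega)$ is separable.
\end{enumerate}
\end{proposition}
\begin{proof}
For~(\ref{prop:hulls:prime}), note that $I_Y$ is proper, and suppose that $J_1J_2\subset I_Y$. The product of a function in $J_1\cap\linf$ and a function in $J_2\cap\linf$ vanishes on $Y$, so $Y\subset\hull(J_1)\cup\hull(J_2)$. Hence $Y\subset\hull(J_i)$ for some $i$. By Lemma~\ref{lemma:unique-extension} we get $J_i\subset I_{\hull(J_i)}\subset I_Y$.

For~(\ref{prop:hulls:ccc}), let $\xi$ be a cyclic vector. The hull is zero-dimensional, so a family as in the statement yields projections $q_\alpha\in\linf$ whose images $\pi(q_\alpha)$ are non-zero and pairwise orthogonal. For each $\gamma\in\Gamma$ there are only countably many $\alpha$ with $\pi(q_\alpha v_\gamma)\xi\ne0$. If the family were uncountable, some $\alpha$ would satisfy $\pi(q_\alpha v_\gamma)\xi=0$ for all $\gamma$. As $q_\alpha$ commutes with $\linf$, the operator $\pi(q_\alpha)$ would annihilate all the vectors $\pi(fv_\gamma)\xi$. These span a dense subspace, which contradicts $\pi(q_\alpha)\neq0$.

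Assertion~(\ref{prop:hulls:sep}) follows from Lemma~\ref{lemma:orbit-reps}, since orbits are countable.
\end{proof}

\section{Metric spaces containing large cubes}\label{sec:cubes}

We now introduce the geometric condition of Theorem~\ref{introthm:main}. Subsection~\ref{subsec:cubes-def} gives the definition and the main examples. Subsection~\ref{subsec:cubes-action} turns large cubes into a group action on a part of $\beta X$, and uses it to show that the condition is a coarse invariant.

\subsection{Large cubes}\label{subsec:cubes-def}

Let $G=\bigoplus_{i\ge1}\mathbb Z/2$, with standard generators $e_1,e_2,\ldots$, and let $G_n$ be the subgroup generated by $e_1,\dots,e_n$. We equip $G$ with the ultrametric given by $\rho(g,h)=\max\{i\mid g_i\ne h_i\}$ for $g\neq h$.

\begin{definition}\label{def:cubes}
We say that $X$ \emph{contains large cubes} if there are finite constants $r_1,r_2,\ldots$ and injective maps $c_n\colon G_n\to X$, for $n\ge 1$, such that
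$$d\big(c_n(g),c_n(g+e_i)\big)\le r_i\qquad\text{for all } i\le n\text{ and } g\in G_n.$$
\end{definition}

\begin{remark}
The space $(G,\rho)$ is known as the \emph{Cantor macrocube}, and subsets of groups containing no coarse copy of it were studied in~\cite{BPS15}. Definition~\ref{def:cubes} only asks for copies of its finite pieces, which may lie arbitrarily far from each other.
\end{remark}

\begin{example}[Positive asymptotic dimension]\label{ex:asdim}
The space $X$ has asymptotic dimension $0$ if and only if, for each $r$, the graph joining points at distance at most $r$ has components of uniformly bounded size (see~\cite[Lemma~5.2]{CMS25}). Suppose that this fails for some $r$. The graph has bounded degree, so for each $n$ it contains a path of distinct points $x_0,\dots,x_{2^n-1}$. Put $c_n(g)=x_{k}$, where $k=\sum_ig_i2^{i-1}$. Then $X$ contains large cubes, with $r_i=2^{i-1}r$.
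\end{example}

\begin{example}[Infinite groups]\label{ex:groups}
Let $X$ be an infinite countable group. Put $P_0=\{1\}$, and recursively choose $s_n\notin P_{n-1}^{-1}P_{n-1}$ and put $P_n=P_{n-1}\cup P_{n-1}s_n$. This union is disjoint, so $c_n(g)=s_1^{g_1}\cdots s_n^{g_n}$ is injective. The element $c_n(g+e_i)c_n(g)^{-1}$ has the form $ws_i^{\pm1}w^{-1}$ with $w\in P_{i-1}$. It thus lies in a finite set that depends only on $i$, and right invariance of the metric shows that $X$ contains large cubes.
\end{example}

Further cubes will come from the following version of the dyadic construction in~\cite{Gli61a}.

\begin{lemma}\label{lemma:tower}
Let $A_0,A_1,\ldots$ be non-empty subsets of $X$, and let $\gamma_1,\gamma_2,\ldots$ be bounded permutations such that $A_n$ and $\gamma_nA_n$ are disjoint subsets of $A_{n-1}$ for all $n\ge1$. Choose $a_n\in A_n$ and put
$$c_n(g)=\gamma_1^{g_1}\cdots\gamma_n^{g_n}a_n\qquad\text{for } g\in G_n.$$
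Then $c_n$ is injective. Moreover, if $g,h\in G_n$ and $\rho(g,h)=j\ge1$, there is $y\in A_j$ such that
\begin{equation}\label{eq:tower}
\big|\,d(c_n(g),c_n(h))-d(y,\gamma_jy)\,\big|\le2\sum_{i<j}|\gamma_i|.
\end{equation}
In particular, $X$ contains large cubes.
\end{lemma}
\begin{proof}
By downward induction on $i$ we have $\gamma_i^{g_i}\cdots\gamma_n^{g_n}a_n\in\gamma_i^{g_i}A_i\subset A_{i-1}$. Let $g\ne h$, and let $i$ be the first index at which they differ. After cancelling the common factor $\gamma_1^{g_1}\cdots\gamma_{i-1}^{g_{i-1}}$, one of the points $c_n(g),c_n(h)$ lies in $A_i$ and the other in $\gamma_iA_i$. Hence they are distinct.

Now $j$ is the last index at which $g$ and $h$ differ. Put $y=\gamma_{j+1}^{g_{j+1}}\cdots\gamma_n^{g_n}a_n\in A_j$. The two points are $wy$ and $w'\gamma_jy$ in some order, where $|w|,|w'|\le\sum_{i<j}|\gamma_i|$. This gives~\eqref{eq:tower}, and we may take $r_j=2\sum_{i\le j}|\gamma_i|$.
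\end{proof}

\subsection{The action at infinity}\label{subsec:cubes-action}

\begin{lemma}\label{lemma:separated}
If $X$ contains large cubes, then the maps $c_n$ can be chosen so that their images $C_n$ satisfy $d(C_k,C_n)>n$ for all $k<n$.
\end{lemma}
\begin{proof}
Start with maps $c'_N$ as in Definition~\ref{def:cubes}, and suppose that $c_1,\dots,c_{n-1}$ have been chosen. The closed $n$-neighbourhood $F$ of their images is finite. Take $N$ with $2^{N-n}>|F|$. As $c'_N$ is injective, it maps some coset $h+G_n\subset G_N$ into the complement of $F$. Put $c_n(g)=c'_N(h+g)$.
\end{proof}

Whenever $X$ contains large cubes, we fix maps $c_n$ as in Lemma~\ref{lemma:separated} and use the following notation. Put
$$Z=\bigcup_nC_n\qquad\text{and}\qquad Z^*=\ol Z\setminus Z,$$
so that $Z^*$ is the compact set of non-principal ultrafilters containing $Z$. For $g\in G$, define a permutation $\tau_g$ of $X$ by
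$$\tau_g\,c_n(h)=c_n(g+h)\qquad\text{whenever } g,h\in G_n,$$
and by fixing all other points. If $g\in G_m$, then $|\tau_g|\le r_1+\dots+r_m$. We enlarge $\Gamma$ so that it contains every $\tau_g$.

The permutations $\tau_g\tau_h$ and $\tau_{g+h}$ agree outside a finite set, and for $g\neq 0$ the permutation $\tau_g$ fixes only finitely many points of $Z$. By Lemma~\ref{lemma:three}, the maps $\tau_g$ therefore define a free action of $G$ on $Z^*$.

\begin{lemma}\label{lemma:minimal}
There is an uncountable closed $G$-invariant set $M\subset Z^*$ without isolated points, in which every $G$-orbit is dense.
\end{lemma}
\begin{proof}
Let $M$ be a minimal non-empty closed $G$-invariant subset of $Z^*$. It is infinite, since the action is free. If it had an isolated point, then the orbit of this point would be open, and hence equal to $M$ by minimality. Then $M$ would be discrete and compact, which is impossible. A non-empty compact Hausdorff space without isolated points is uncountable, by Baire's theorem.
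\end{proof}

\begin{proposition}\label{prop:coarse}
The following statements are equivalent:
\begin{enumerate}
\item\label{prop:coarse:cubes} $X$ contains large cubes.
\item\label{prop:coarse:embed} There are maps $b_n\colon G_n\to X$ and non-decreasing functions $\rho_\pm\colon[0,\infty)\to[0,\infty)$, with $\rho_-(t)\to\infty$ as $t\to\infty$, such that for all $n$ and all $g,h\in G_n$,
$$\rho_-(\rho(g,h))\le d(b_n(g),b_n(h))\le\rho_+(\rho(g,h)).$$
\end{enumerate}
In this case the maps $b_n$ can be taken to be injective. In particular, containing large cubes is invariant under coarse equivalence.
\end{proposition}
\begin{proof}
Assume~(\ref{prop:coarse:embed}), and choose $k$ with $\rho_-(k)>0$. The restrictions of the maps $b_{n+k}$ to the subgroups $\langle e_{k+1},\dots,e_{k+n}\rangle\cong G_n$ are injective, and give~(\ref{prop:coarse:cubes}).

Assume~(\ref{prop:coarse:cubes}), and fix $\omega\in M$, where $M$ is given by Lemma~\ref{lemma:minimal}. We construct sets $A_n\in\omega$ and permutations $\gamma_n$ as in Lemma~\ref{lemma:tower}, starting with $A_0=X$. Suppose that $A_{n-1}$ is given, and put $R=n+2\sum_{i<n}|\gamma_i|$. Since $M$ has no isolated points and the $G$-orbit of $\omega$ is dense in $M$, there are infinitely many $g\in G$ with $\tau_g\omega\in\ol{A_{n-1}}$. On the other hand, only finitely many $g$ satisfy $\{x\mid d(x,\tau_gx)\le R\}\in\omega$. Indeed, $k$ distinct such elements would produce $k$ distinct points in some ball of radius $R$. Choose $g$ with the first property but not the second, and put $\gamma_n=\tau_g$. By Lemma~\ref{lemma:three} there is $A_n\in\omega$ that is disjoint from $\gamma_nA_n$ and contained in
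$$A_{n-1}\cap\gamma_n^{-1}A_{n-1}\cap\{x\mid d(x,\gamma_nx)>R\}.$$
By~\eqref{eq:tower}, the injective maps of Lemma~\ref{lemma:tower} satisfy~(\ref{prop:coarse:embed}) with $\rho_-(t)=t$.
\end{proof}

\begin{example}[Unbounded spaces without large cubes]\label{ex:nocubes}
Let $X_k\subset G$ consist of the elements with at most $k$ non-zero coordinates. We claim that $X_k$ does not contain large cubes. This is clear for $k=0$. Suppose that injective maps $b_n\colon G_n\to X_k$ satisfy Proposition~\ref{prop:coarse}~(\ref{prop:coarse:embed}), and let $r\ge\rho_+(1)$ be an integer. The points $b_n(g)$ and $b_n(g+e_1)$ are distinct, and they agree beyond the $r$-th coordinate. So both have at most $k-1$ non-zero coordinates beyond the $r$-th one. Erasing the first $r$ coordinates moves them by at most $r$, into $X_{k-1}$. Then $X_{k-1}$ satisfies Proposition~\ref{prop:coarse}~(\ref{prop:coarse:embed}) as well, and the claim follows by induction. Since $G$ itself has asymptotic dimension $0$, both alternatives occur in that dimension.
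\end{example}

\section{Spaces without large cubes and type I}\label{sec:typeI}

In the absence of large cubes, the orbits in $\beta X$ account for all irreducible representations and all prime ideals. The reason is the following lemma.

\begin{lemma}\label{lemma:wandering}
Suppose that $X$ does not contain large cubes, and let $Y\subset\beta X$ be non-empty, closed and invariant. Then there is $A\subset X$ such that $\ol A\cap Y$ is non-empty and meets each orbit at most once.
\end{lemma}
\begin{proof}
Suppose not. Starting from $A_0=X$, we construct sets $A_n$ with $\ol{A_n}\cap Y\ne\emptyset$. Given $A_{n-1}$, there are $\omega$ and $\gamma_n\in\Gamma$ such that $\omega$ and $\gamma_n\omega$ are distinct points of $\ol{A_{n-1}}\cap Y$. By Lemma~\ref{lemma:three} we can choose $A_n\in\omega$ with $A_n\subset A_{n-1}\cap\gamma_n^{-1}A_{n-1}$ and $A_n\cap\gamma_nA_n=\emptyset$. Lemma~\ref{lemma:tower} now produces large cubes, a contradiction.
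\end{proof}

\begin{theorem}\label{thm:typeI}
Suppose that $X$ does not contain large cubes. Then $\roe$ is of type~I. Moreover, for every prime ideal $I$ there is $\omega\in\beta X$ such that $I=\ker\pi_\omega$, and every irreducible representation with kernel $I$ is unitarily equivalent to $\pi_\omega$.
\end{theorem}
\begin{proof}
Let $I$ be any proper ideal and put $Y=\hull(I)$. Take $A$ as in Lemma~\ref{lemma:wandering} and put $p=p_A$, so that $p\notin I$. Given $\gamma\in\Gamma$, split $A\cap\gamma^{-1}A$ into the set $B_0$ of points fixed by $\gamma$ and the set $B_1$ of points moved by $\gamma$. Then
$$pv_\gamma p=p_{B_0}+v_\gamma p_{B_1}.$$
If $\eta\in\ol{B_1}\cap Y$, then $\eta$ and $\gamma\eta$ would be distinct points of $\ol A\cap Y$, by Lemma~\ref{lemma:three}. Hence $\ol{B_1}\cap Y$ is empty, that is, $p_{B_1}\in I$. As $\linf p+I$ is closed, Lemma~\ref{lemma:group} gives
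\begin{equation}\label{eq:corner}
p\,\roe\,p\subset\linf p+I.
\end{equation}
Thus $\roe/I$ has a non-zero commutative corner, and $\roe$ is of type~I.

Now let $I$ be prime. If $A',A''\subset A$ are disjoint, then $p_{A'}\roe p_{A''}\subset I$ by~\eqref{eq:corner}, so one of $p_{A'},p_{A''}$ lies in $I$. It follows that $\ol A\cap Y$ consists of a single point $\omega$. By Lemmas~\ref{lemma:orbit-reps} and~\ref{lemma:unique-extension} we have $I\subset I_Y\subset\ker\pi_\omega$. By~\eqref{eq:corner}, every $pap$ is congruent modulo $I$ to a scalar multiple of $p$, and applying $\varphi_\omega$ identifies the scalar:
\begin{equation}\label{eq:minimal}
pap-\varphi_\omega(a)p\in I\qquad\text{for all } a\in\roe.
\end{equation}
If $a\in\ker\pi_\omega$, then $pa^*ap\in I$ by~\eqref{eq:minimal}, and so $ap\in I$. Hence the product of $\ker\pi_\omega$ and the ideal generated by $p$ is contained in $I$. Since $I$ is prime and $p\notin I$, we conclude that $I=\ker\pi_\omega$.

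Finally, let $\pi$ be irreducible with kernel $I$, and let $\xi$ be a unit vector in the range of $\pi(p)$. By~\eqref{eq:minimal}, its vector state is $\varphi_\omega$. As $\xi$ is cyclic, $\pi$ is equivalent to $\pi_\omega$.
\end{proof}

\section{Universality, and prime ideals that are not primitive}\label{sec:prime}

In Subsections~\ref{subsec:universal} and~\ref{subsec:separating} we assume that $X$ contains large cubes, and we use the notation $c_n$, $C_n$, $Z$, $Z^*$ and $\tau_g$ of Subsection~\ref{subsec:cubes-action}. The main results are collected in Subsection~\ref{subsec:main}.

\subsection{Bernoulli shifts at infinity}\label{subsec:universal}

Let $Q=[0,1]^{\cont}$. Every compact Hausdorff space of weight at most $\cont$ embeds into $Q$, and $Q$ is separable by the Hewitt--Marczewski--Pondiczery theorem (see~\cite[Section~2.3]{Eng89} for both facts). Separability will allow us to write approximations of all finite configurations of points of $Q$ onto countably many cubes.

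Fix a countable dense set $D\subset Q$ and a base point $o\in Q$. A \emph{pattern} is a map $G_m\to D$, for some $m\geq 1$. There are countably many patterns, so we can choose a sequence
$$u_n\colon G_{m(n)}\to D,\qquad m(n)\le n,$$
in which every pattern occurs infinitely often. Define a labelling $\lambda\colon X\to Q$ by
$$\lambda(x)=\begin{cases}u_n(h)&\text{if } x=c_n(h)\text{ with } h\in G_{m(n)},\\ o&\text{otherwise},\end{cases}$$
and denote its continuous extension $\beta X\to Q$ by $\lambda$ as well. The map
$$\Phi\colon Z^*\to Q^G,\qquad\Phi(\omega)(g)=\lambda(\tau_g\omega),$$
is continuous, and it intertwines the action of $G$ on $Z^*$ with the shift action on $Q^G$. For a closed set $K\subset Q$ containing $o$, consider the closed invariant set
$$Y_K:=\{\omega\in\beta X\setminus X\mid\lambda(\gamma\omega)\in K\text{ for all }\gamma\in\Gamma\}.$$
This condition involves all of $\Gamma$, and not only the permutations $\tau_g$. It can nevertheless be met, because the cubes are far apart and all points outside the patterns have label $o$.

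\begin{lemma}\label{lemma:onto}
For every closed set $K\subset Q$ containing $o$, we have $\Phi(Y_K\cap Z^*)=K^G$.
\end{lemma}
\begin{proof}
The image is contained in $K^G$, since $\tau_g\in\Gamma$, and it is compact. It therefore suffices to show that it contains every $y\in K^G$ that equals $o$ outside some $G_m$.

For $N\in\mathbb N$ and a neighbourhood $W$ of $y|_{G_m}$ in $Q^{G_m}$, the set
$$\{c_n(0)\mid n\ge N,\ m(n)=m,\ u_n\in W\}$$
is non-empty, because $D^{G_m}$ is dense and every pattern occurs infinitely often. These sets form a filter base. Let $\omega\in Z^*$ be an ultrafilter containing all of them. For $g\in G$ and large $n$ with $m(n)=m$, the label of $\tau_gc_n(0)=c_n(g)$ is $u_n(g)$ if $g\in G_m$, and it is $o$ otherwise. Taking the limit along $\omega$ gives $\Phi(\omega)=y$.

It remains to see that $\omega\in Y_K$. Let $\gamma\in\Gamma$, and consider $n>|\gamma|$ with $m(n)=m$. By Lemma~\ref{lemma:separated}, the point $\gamma c_n(0)$ lies in no cube $C_k$ with $k\ne n$. So either $\gamma c_n(0)=c_n(h)$ for some $h\in G_m$, or this point has label $o$. These are finitely many alternatives, and one of them holds on a set belonging to $\omega$. Accordingly, $\lambda(\gamma\omega)$ equals $y(h)$ for some $h\in G_m$, or it equals $o$. In both cases it lies in $K$.
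\end{proof}

\begin{theorem}\label{thm:universal}
For every closed set $K\subset Q$ containing $o$, there is a topologically transitive closed invariant set $Y\subset\beta X\setminus X$ with $\lambda(Y)=K$. In particular, every non-empty compact Hausdorff space of weight at most $\cont$ is a continuous image of such a set.
\end{theorem}
\begin{proof}
Let $\mathcal Y$ be the family of closed invariant sets $Y\subset Y_K$ with $\Phi(Y\cap Z^*)=K^G$. It is non-empty by Lemma~\ref{lemma:onto}. The fibres of $\Phi$ are compact, so the intersection of a chain in $\mathcal Y$ still meets the fibre over each point of $K^G$. By Zorn's lemma, $\mathcal Y$ has a minimal element $Y$. We have $\lambda(Y)\subset K$ by the definition of $Y_K$, and equality holds because $\lambda(\omega)=\Phi(\omega)(0)$ for $\omega\in Z^*$.

The shift action on $K^G$ is topologically transitive. Indeed, two non-empty basic open sets each restrict only finitely many coordinates. As $G$ is infinite, a translate of the first restricts coordinates disjoint from those of the second, and then the two sets meet.

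Suppose now that $Y=Y_1\cup Y_2$, with $Y_1$ and $Y_2$ closed and invariant. Then $K^G$ is the union of the closed shift-invariant sets $\Phi(Y_i\cap Z^*)$, so one of them is all of $K^G$. The corresponding $Y_i$ belongs to $\mathcal Y$, and so it equals $Y$ by minimality. Hence $Y$ is topologically transitive.

For the last statement, embed the given space into $Q$ and choose $o$ in its image.
\end{proof}

\subsection{Separating the three classes of ideals}\label{subsec:separating}

We first take for $K$ a space that fails the countable chain condition.

\begin{theorem}\label{thm:prime}
If $X$ contains large cubes, then $\roe$ has at least $2^{\cont}$ prime ideals that are not kernels of cyclic representations. None of them is primitive, or the kernel of a factor representation.
\end{theorem}
\begin{proof}
Let $o$ be the zero vector of $Q=[0,1]^{\cont}$, and for $\alpha<\cont$ let $k_\alpha\in Q$ be the indicator function of $\{\alpha\}$. For $S\subset\cont$, the set $K_S=\{o\}\cup\{k_\alpha\mid\alpha\in S\}$ is closed, and each $k_\alpha$ with $\alpha\in S$ is isolated in it. By Theorem~\ref{thm:universal} there is a topologically transitive set $Y(S)$ with $\lambda(Y(S))=K_S$. The ideal $I_{Y(S)}$ is prime by Proposition~\ref{prop:hulls}~(\ref{prop:hulls:prime}).

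The sets $Y(S)\cap\lambda^{-1}(k_\alpha)$, for $\alpha\in S$, are pairwise disjoint, non-empty and open in $Y(S)=\hull(I_{Y(S)})$. If $S$ is uncountable, Proposition~\ref{prop:hulls}~(\ref{prop:hulls:ccc}) shows that $I_{Y(S)}$ is not the kernel of a cyclic representation.

The labelling $\lambda$ does not depend on $S$, so $S$ can be recovered from $I_{Y(S)}$. There are $2^{\cont}$ uncountable subsets of $\cont$, which gives the required number of ideals. The last statement follows from the remarks in Subsection~\ref{subsec:pre-cstar}.
\end{proof}

Next we take for $K$ a space that carries a measure of full support, but is not separable.

\begin{theorem}\label{thm:primitive}
If $X$ contains large cubes, then $\roe$ has a primitive ideal that differs from $\ker\pi_\omega$ for every $\omega\in\beta X$.
\end{theorem}
\begin{proof}
Let $K$ be the Gelfand spectrum of $L^\infty[0,1]$. It has weight at most $\cont$, and Lebesgue measure induces a Radon probability measure $\mu$ on $K$ of full support. The space $K$ is not separable. Indeed, given characters $\chi_1,\chi_2,\ldots$, choose measurable sets $E_n$ of measure less than $2^{-n-1}$ with $\chi_n(1_{E_n})=1$. The indicator function of the complement of $\bigcup_nE_n$ is then non-zero, and every $\chi_n$ vanishes on it.

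Embed $K$ into $Q$, choose $o\in K$, and put $Y=Y_K$ and $B=\roe/I_Y$. The image of $\linf$ in $B$ is $C(Y)$. Since $|\ex(a)|^2\le\ex(a^*a)$, the map $\ex$ induces a conditional expectation $\ex_Y\colon B\to C(Y)$. Let $q$ and $w_g$ be the images in $B$ of $p_Z$ and $p_Zv_{\tau_g}$. We have $p_F\in I_Y$ for every finite $F\subset X$. Hence $g\mapsto w_g$ is a unitary representation of $G$ in $qBq$, and $\ex_Y(w_g)=0$ for $g\ne0$. By Lemma~\ref{lemma:onto}, composition with $\Phi$ is an injective homomorphism
$$\Phi^*\colon C(K^G)\to C(Y\cap Z^*)=C(Y)q.$$
The pair $(\Phi^*,w)$ is covariant, so it defines a homomorphism $\theta\colon C(K^G)\rtimes G\to qBq$. It satisfies $\ex_Y\circ\theta=\Phi^*\circ E$, where $E$ is the canonical expectation of the crossed product onto $C(K^G)$. As $G$ is amenable, $E$ is faithful (see~\cite[Chapter~4]{BO08}). Hence $\theta$ is injective.

Let $\nu$ be the Radon product of copies of $\mu$ on $K^G$. Let $\sigma$ be the representation of $C(K^G)\rtimes G$ on $L^2(\nu)$ by multiplication operators and shifts. It is faithful on $C(K^G)$, because $\nu$ has full support. It is also irreducible. Indeed, an operator in its commutant is multiplication by a shift-invariant function in $L^\infty(\nu)$. Such a function is constant, since the shift is mixing, as one checks on the dense set of continuous functions of finitely many coordinates.

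By the extension theorem recalled in Subsection~\ref{subsec:pre-cstar}, there is an irreducible representation $\pi$ of $B$ such that $\pi\circ\theta$ contains $\sigma$. Regard $\pi$ as a representation of $\roe$, and put $W=\hull(\ker\pi)\subset Y$. Let $f\in C(K)$ be non-zero, and define $F\in C(K^G)$ by $F(y)=f(y(0))$. Then $\theta(F)=(f\circ\lambda|_Y)q$ is not annihilated by $\pi$, so $f\circ\lambda$ does not vanish identically on $W$. It follows that the compact set $\lambda(W)$ is all of $K$. Hence $W$ is not separable, and Proposition~\ref{prop:hulls}~(\ref{prop:hulls:sep}) completes the proof.
\end{proof}

Lastly, even the representations $\pi_\omega$ are not determined by their kernels.

\begin{proposition}\label{prop:same-kernel}
If $X$ contains large cubes, then $\roe$ has inequivalent irreducible representations with the same kernel.
\end{proposition}
\begin{proof}
The set $M$ of Lemma~\ref{lemma:minimal} is uncountable, so it contains points $\omega$ and $\eta$ in different $\Gamma$-orbits. The closure of either orbit contains $M$, and so the two closures coincide. By Lemma~\ref{lemma:orbit-reps}, the representations $\pi_\omega$ and $\pi_\eta$ are as required.
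\end{proof}

\subsection{The characterization and its consequences}\label{subsec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a metric space of bounded geometry. The following statements are equivalent:
\begin{enumerate}
\item\label{main:cubes} $X$ does not contain large cubes.
\item\label{main:typeI} $\roe$ is of type~I.
\item\label{main:prime} Every prime ideal of $\roe$ is primitive.
\item\label{main:factor} Every prime ideal of $\roe$ is the kernel of a factor representation.
\item\label{main:orbit} Every primitive ideal of $\roe$ is $\ker\pi_\omega$ for some $\omega\in\beta X$.
\item\label{main:kernel} Irreducible representations of $\roe$ with the same kernel are unitarily equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Primitive ideals are prime, and irreducible representations are factor representations. So Theorem~\ref{thm:typeI} and Lemma~\ref{lemma:orbit-reps} show that~(\ref{main:cubes}) implies all the other statements.

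Suppose that~(\ref{main:cubes}) fails. Then~(\ref{main:prime}) and~(\ref{main:factor}) fail by Theorem~\ref{thm:prime}, statement~(\ref{main:orbit}) fails by Theorem~\ref{thm:primitive}, and~(\ref{main:kernel}) fails by Proposition~\ref{prop:same-kernel}. Since~(\ref{main:typeI}) implies~(\ref{main:kernel}) for every C*-algebra, (\ref{main:typeI}) fails as well.
\end{proof}

Recall that an inverse semigroup $S$ is \emph{quasi-countable} if it is generated by its idempotents together with a countable set. By~\cite[Theorem~1]{CMS25}, it then carries a proper and right subinvariant metric whose components are the $\mathcal L$-classes, and this metric is unique up to bijective coarse equivalence. Here right subinvariance means that $d(sx,tx)\le d(s,t)$ for all $s,t,x\in S$. The metric has bounded geometry~\cite[Subsection~3.1]{CMS25}, and it has asymptotic dimension $0$ if and only if $S$ is locally finite~\cite[Theorem~4]{CMS25}.

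\begin{corollary}\label{cor:examples}
Let $X$ be one of the following:
\begin{enumerate}
\item an infinite countable group;
\item a metric space of bounded geometry and positive, possibly infinite, asymptotic dimension;
\item a quasi-countable inverse semigroup that is not locally finite, or that has an infinite subgroup.
\end{enumerate}
Then both inclusions in~\eqref{eq:three} are strict, and $\roe$ has at least $2^{\cont}$ prime ideals that are not primitive.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:prime} and~\ref{thm:primitive} it suffices to find large cubes. Examples~\ref{ex:groups} and~\ref{ex:asdim} do so in the first two cases. An inverse semigroup that is not locally finite falls under the second case. Finally, a subgroup of an inverse semigroup lies in a single $\mathcal L$-class. The restricted metric is therefore finite-valued with finite balls, so the subgroup is countable. Applying right subinvariance to an element and to its inverse shows that this metric is right invariant. So Example~\ref{ex:groups} applies to any infinite subgroup.
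\end{proof}

The counterexamples pass to the \emph{Roe algebra} $C^*(X)$, that is, the closure of the finite propagation operators on $\ell^2(X)\otimes\ell^2(\mathbb N)$ whose matrix entries are compact operators on $\ell^2(\mathbb N)$.

\begin{corollary}\label{cor:roe}
If $X$ contains large cubes, then $C^*(X)$ has at least $2^{\cont}$ prime ideals that are not primitive.
\end{corollary}
\begin{proof}
Put $A=C^*(X)$ and $p=1\otimes e\in A$, where $e$ is a projection of rank one. Then $pAp\cong\roe$. For a prime ideal $J$ of $pAp$, consider the ideal
$$I=\{a\in A\mid pAaAp\subset J\}.$$
We have $I\cap pAp=J$, so $I$ is proper and determines $J$. If $I_1I_2\subset I$, then $(pI_1p)(pI_2p)\subset J$. Hence $pI_ip\subset J$ for some $i$, which means that $I_i\subset I$. Thus $I$ is prime. If $I$ is the kernel of an irreducible representation $\pi$, then $pAp$ acts irreducibly on the range of $\pi(p)$, with kernel $J$. The claim now follows from Theorem~\ref{thm:prime}.
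\end{proof}

\end{document}
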